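\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\newtheorem*{maincor}{Corollary \ref{c:main}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\R}[1]{\mathbf{#1}}
\newcommand{\Vst}{V^{\mathrm{st}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\FPdim}{FPdim}

\title{On the classification of modular categories of rank twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

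\begin{document}

\begin{abstract}
The computer classification of modular data by rank leaves three levels open in rank $12$, namely $5$, $7$ and $14$, where an infinite search would be needed. We settle these cases by hand. A modular category of rank $12$ and one of these levels is the product of a category of type $SU(2)_5/\Z_2$ and a pointed category of rank $4$. In ranks $13$ and $14$ these levels do not occur. No unitarity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Modular categories describe three-dimensional topological field theories and the anyons of two-dimensional topological phases. Up to equivalence, only finitely many have a given number of simple objects \cite{BNRW1}, so one may try to list them in order of rank.

Rowell, Stong and Wang \cite{RSW} treated the unitary categories of rank at most $4$. Bruillard, Ng, Rowell and Wang \cite{BNRW2} proved that a modular category of rank $5$ has the fusion rules of $SU(2)_4$, $SU(2)_9/\Z_2$, $SU(5)_1$ or $SU(3)_4/\Z_3$. Their use of representations of $\SL(2,\Z)$ was turned into an algorithm in \cite{NRWW}, which covers rank $6$, and Ng, Rowell and Wen \cite{NRW} ran it through rank $12$. In rank $12$ their result is partial. At levels $5$, $7$ and $14$ it requires an infinite search, which they replace by a search up to a bound. Beyond this, integral modular data are known through rank $13$ \cite{ABPP}, and a numerical search without a certificate of completeness reaches rank $22$ \cite{BCPT}. In this paper we settle the three remaining levels.

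Recall that the $S$- and $T$-matrices of a modular category can be rescaled to a representation of $\SL(2,\Z)$, called a \emph{modular representation}. It factors through $\SL(2,\Z/n\Z)$ for some $n$, and the least such $n$ is its \emph{level}. The order $N$ of $T$ divides the level and is called the \emph{exponent} of the category. When the level is small compared with the rank, the eigenspaces of $T$ are large, and the isomorphism class of the representation leaves many parameters in $S$ undetermined. We avoid solving for them by working almost entirely with the first column of $S$.

The paper is organized as follows. Section \ref{s:mc} collects the known results that we use. Section \ref{s:arith} derives constraints on the numbers $a_Y=d_Y^2/D^2$, where $d_Y$ is the dimension of a simple object $Y$ and $D^2$ is the global dimension. For prime exponent $p$, Lemma \ref{l:cong} controls their $p$-adic valuations. Their sizes are controlled by Lemma \ref{l:sum}, which in this case reads
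\[
\sum_Y \frac{\tau(a_Y)^2}{a_Y}=\#\{\text{self-dual simple objects}\},
\]
where $\tau$ is the inverse of the Galois automorphism $\zeta_p\mapsto\zeta_p^2$. For odd exponent this identity is implicit in the evaluation of Frobenius--Schur indicators by Coste and Gannon \cite[\S2.5]{CG}. We use it to bound the units that can occur in the $a_Y$. Section \ref{s:class} combines these constraints with the representation theory of $\SL(2,\Z/N\Z)$.

We prove the following.

\begin{mainthm}
Let $\CC$ be a modular category of rank $r$ and exponent $N$.
\begin{enumerate}
\item[(i)] If $N=5$, then $r\le 10$ or $r\ge 16$.
\item[(ii)] If $N=7$, then $r\le 9$ or $r\ge 15$.
\item[(iii)] If $N=14$ and $r\le 14$, then either $r=10$, or $r=12$ and $\CC\simeq\DD\boxtimes\PP$ as modular categories. Here $\DD$ is monoidally equivalent to a Galois conjugate of $SU(2)_5/\Z_2$, and $\PP$ is pointed with fusion rules $\Z_2\times\Z_2$.
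\end{enumerate}
\end{mainthm}

\begin{maincor}
Let $\CC$ be a modular category of rank $12$, $13$ or $14$ with a modular representation of level $5$, $7$ or $14$. Then $\CC$ is one of the rank $12$ products $\DD\boxtimes\PP$ above.
\end{maincor}

The gaps in (i) and (ii) cannot be enlarged. With $\mathrm{Fib}=SU(2)_3/\Z_2$, the categories $\mathrm{Fib}\boxtimes SU(5)_1$ and $\mathrm{Fib}^{\boxtimes4}$ have exponent $5$ and ranks $10$ and $16$. The products of $SU(2)_5/\Z_2$ with itself and with $SU(3)_4/\Z_3$ have exponent $7$ and ranks $9$ and $15$. The product of $SU(2)_5/\Z_2$ with the toric code realizes rank $12$ in (iii).

By Corollary \ref{c:main}, none of the exceptions left open in \cite{NRW} occurs. This puts the classification in rank $12$ on the same footing as that in ranks up to $11$. At the other levels it still rests on the computation in \cite{NRW}, which we have not repeated. We note that \cite{BCPT} reports $72$ modular data of rank at most $12$ that are absent from the tables of \cite{NRW}. Our proofs use neither list. They do not address ranks $13$ and $14$ at other levels.

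\section{Modular Categories}\label{s:mc}

We work over $\mathbb{C}$ and keep the conventions of \cite{BNRW2}, including the names of the quantum group categories.

\subsection{Basic Invariants}

Let $\CC$ be a modular category. Write $\Pi$ for its set of isomorphism classes of simple objects, $0\in\Pi$ for the unit, $r=|\Pi|$ for the rank, and $r_0$ for the number of self-dual classes. The dimensions $d_X$ are nonzero real algebraic integers, $D^2=\sum_X d_X^2$, and $T=\diag(\theta_X)$ has order $N$. The matrix $S/D$ is symmetric and unitary, and $S_{X^*Y}=\overline{S_{XY}}$.

The characters of the Grothendieck ring $K_0(\CC)$ are $\phi_Y(X)=S_{XY}/d_Y$, and their values on $\Pi$ are algebraic integers. Put $a_Y=d_Y^2/D^2$. Then
\begin{equation}\label{e:orth}
\sum_Y a_Y=1,\qquad \sum_X\phi_Y(X)\overline{\phi_Z(X)}=\frac{\delta_{YZ}}{a_Y}.
\end{equation}
In particular $1/a_Y$ is an algebraic integer dividing $D^2$. One of the numbers $1/a_Y$ is $\FPdim(\CC)$. The coefficient of the unit object in $x\in K_0(\CC)\otimes\mathbb{C}$ is $\sum_Ya_Y\phi_Y(x)$.

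The \textbf{Cauchy Theorem} \cite[Theorem 3.9]{BNRW1} says that $D^2$ and $N$ have the same prime ideal divisors in $\Z[\zeta_N]$.

\subsection{Frobenius--Schur Indicators}

By \cite{Ba,NS1}, the number
\begin{equation}\label{e:nu}
\nu_2(X)=\frac1{D^2}\sum_{Y,Z}N_{YZ}^X\,d_Yd_Z\left(\frac{\theta_Y}{\theta_Z}\right)^2
\end{equation}
is $\pm1$ if $X=X^*$ and $0$ otherwise.

If $T^2=1$, then \eqref{e:nu} gives $\nu_2(X)=d_X$. So every $X$ is self-dual, every $a_Y$ equals $1/r$, and $\FPdim(\CC)=r$. Thus a modular category with $T^2=1$ is pointed, and its simple objects form an elementary abelian $2$-group (cf.\ \cite{WW}).

\subsection{Modular Representations and Galois Symmetry}

Let $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $V=\mathbb{C}^\Pi$, with orthonormal basis $(e_X)$. The following is contained in \cite[Theorem II and \S2]{DLN}, which builds on \cite{NS2}.

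\begin{thm}
Suppose $4\nmid N$. There is a representation $\rho$ of $\SL(2,\Z/N\Z)$ on $V$, by matrices over $\Q(\zeta_N)$, such that
\[
s:=\rho(\fs)=\kappa S/D,\qquad t:=\rho(\ft)=t_0T
\]
for scalars $\kappa,t_0$ with $\kappa^4=1$. If $a$ is prime to $N$ and $\sigma_a(\zeta_N)=\zeta_N^a$, then $G_a:=\sigma_a(s)s^{-1}$ is a signed permutation matrix, and $G_a=\rho(\diag(a,a^{-1}))$.
\end{thm}

From now on $N=p$ or $N=2p$, with $p$ an odd prime. Let $\zeta$ be a primitive $p$-th root of unity, which we are free to choose. Let $\fp=(1-\zeta)$, and let $v$ be the valuation at $\fp$, so that $v(p)=p-1$. Let $F=\Q(\zeta+\zeta^{-1})$, and let $\Tr$ and $\Nm$ be the trace and norm from $F$ to $\Q$. We index $\sigma_a$ and $G_a$ by $a\in(\Z/p\Z)^\times$.

If $N=2p$, the Chinese Remainder Theorem gives commuting actions of $\SL(2,\Z/2\Z)$ and $\SL(2,\Z/p\Z)$, with factorizations $s=s_2s_p$ and $t=t_2t_p$. If $N=p$, put $s_p=s$ and $t_p=t$. Checking on $\fs$ and $\ft$ shows that
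\begin{equation}\label{e:twist}
\sigma_a(\rho(g))=\rho(\delta g\delta^{-1}),\qquad \delta=\diag(a,1),
\end{equation}
where $a$ is represented by an odd integer. Hence $s_2$ and $t_2$ are rational, and
\begin{equation}\label{e:gal}
\sigma_a(s_p)=G_as_p=s_pG_a^{-1}=t_p^{a}\,s_p\,t_p^{1/a}\,s_p\,t_p^{a}.
\end{equation}
Also $s_p^2=s^2=\varepsilon C$, where $\varepsilon=\kappa^2=\pm1$ and $Ce_X=e_{X^*}$.

Put $\Pi_j=\{X: t_pe_X=\zeta^je_X\}$. Conjugation by $G_a$ shows that $|\Pi_j|=|\Pi_{a^2j}|$. For fixed $Y$, the Galois group permutes the family $(|s_{XY}|^2)_X$. In particular it permutes the numbers $a_X=|s_{X0}|^2$, which are therefore totally positive elements of $F$. We will often use that \emph{every coordinate of $se_0$ is nonzero}.

\section{Arithmetic Properties at Exponents $p$ and $2p$}\label{s:arith}

\subsection{Two Sum Rules}

Put $\tau=\sigma_{1/2}$ and $y=s_pe_0$.

\begin{lem}\label{l:sum}
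We have $\displaystyle r_0=\sum_Y\frac{\tau(|y_Y|^2)^2}{a_Y}$.
\end{lem}

\begin{proof}
Substituting the Verlinde formula into \eqref{e:nu} gives
\[
\nu_2(X)=\sum_Y|(st^2s)_{Y0}|^2\,\overline{\phi_Y(X)}.
\]
Since $st^2s=s_pt_p^2s_p$, equation \eqref{e:gal} with $a=1/2$ gives $|(st^2s)_{Y0}|^2=\tau(|y_Y|^2)$. Now compute $r_0=\sum_X|\nu_2(X)|^2$ using \eqref{e:orth}.
\end{proof}

For totally positive $a\in F$ define
\[
w(a)=\Tr(a),\qquad u(a)=\Tr\bigl(\tau(a)^2/a\bigr).
\]
If $N=p$, then $|y_Y|^2=a_Y$, and taking traces gives
\begin{equation}\label{e:wu}
\sum_Yw(a_Y)=\frac{p-1}2,\qquad \sum_Yu(a_Y)=\frac{p-1}2\,r_0.
\end{equation}
If moreover $a_Y$ generates $F$, then all its conjugates occur in the sum of Lemma \ref{l:sum}, so $u(a_Y)\le r_0$.

\begin{lem}\label{l:class}
For $Y\in\Pi_i$ and any $j$,
\[
\sum_{X\in\Pi_j}|(s_p)_{XY}|^2=\frac1p\Bigl(1+\varepsilon\sum_{a=1}^{p-1}\zeta^{-j/a-2ia}\,\sigma_a\bigl((s_p)_{Y^*Y}\bigr)\Bigr).
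\]
\end{lem}

\begin{proof}
The left side is $\frac1p\sum_{b=0}^{p-1}\zeta^{-jb}(s_p^{-1}t_p^bs_p)_{YY}$. For $b\ne0$, use $s_p^{-1}=\varepsilon Cs_p$ and \eqref{e:gal} with $a=1/b$.
\end{proof}

\subsection{Congruences at Prime Exponent}

Let $N=p$. By the Cauchy Theorem, $s_{Y0}$ is a unit at every prime other than $\fp$. Put
\[
k_Y=-v(s_{Y0}),\qquad k=k_0.
\]
Then $\Nm(a_Y)=p^{-k_Y}$ and $v(d_Y)=k-k_Y$. All conjugates of $a_Y$ lie in $(0,1)$, so $0<k_Y\le k$.

Part (i) of the next lemma adapts the classical proof that the spectrum of a character ring is connected.

\begin{lem}\label{l:cong}
Let $N=p$.
\begin{enumerate}
\item[(i)] $\phi_Y(X)\equiv d_X\pmod\fp$ for all $X,Y$.
\item[(ii)] $k_Y\equiv k\pmod{p-1}$ for all $Y$, and $\varepsilon=(-1)^k$.
\item[(iii)] If $k\ge p$, then $\sum_{X\in\Pi_j}d_X^2\equiv0\pmod\fp$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $B$ be the set of $Y$ with $\phi_Y\equiv\phi_0\pmod\fp$. For $Y\notin B$ choose $X_Y\in\Pi$ with $\phi_Y(X_Y)\not\equiv\phi_0(X_Y)$, and put
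\[
x=\prod_{Y\notin B}\bigl(X_Y-\phi_Y(X_Y)\bigr)\in K_0(\CC)\otimes\Z[\zeta].
\]
Then $\phi_Y(x)$ is zero for $Y\notin B$ and is a $\fp$-adic unit for $Y\in B$. The coefficient of the unit object in $x^{(p-1)p^m}$ lies in $\Z[\zeta]$ and converges $\fp$-adically to $\beta=\sum_{Y\in B}a_Y$. So $\beta$ is integral at $\fp$. It is integral at the other primes because each $a_Y$ is. If $B\ne\Pi$, all conjugates of the algebraic integer $\beta$ lie in $(0,1)$, which is impossible.

(ii) For nonzero $x\in\Q(\zeta)$ we have $\sigma_a(x)/x\equiv a^{v(x)}\pmod\fp$. On the other hand, $\sigma_a(s)=G_as$ gives $\sigma_a(s_{0Y})/s_{0Y}=\pm\phi_Y(U)$, where the sign and $U\in\Pi$ depend only on $a$. By (i), $a^{-k_Y}\equiv a^{-k}\pmod p$ for every $a$. Finally $\varepsilon=\overline{s_{00}}/s_{00}\equiv(-1)^k$.

(iii) By Lemma \ref{l:class} with $Y=0$, the sum $\sum_{X\in\Pi_j}a_X$ has valuation at least $-k-(p-1)$. Multiply by $D^2$, which has valuation $2k$.
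\end{proof}

\subsection{Representation Theory of $\SL(2,\Z/7\Z)$}

Let $N\in\{7,14\}$, and view $V$ as a representation of $\Gamma=\SL(2,\Z/7\Z)$. The irreducible representations of $\Gamma$ and the matrix coefficients that we need are recorded in Appendix \ref{app}. Note that
\begin{equation}\label{e:rank}
r=|\Pi_0|+3|\Pi_1|+3|\Pi_{-1}|.
\end{equation}

\begin{lem}\label{l:rat}
The representations $\R{6}'$ and $\R{6}''$ have the same multiplicity in $V$. For every other irreducible $\pi$, the projection of $V$ onto its $\pi$-isotypic component is a rational matrix.
\end{lem}

\begin{proof}
The characters of $\R{6}'$ and $\R{6}''$ are conjugate over $\Q(\zeta)$, and $V$ is defined over $\Q(\zeta)$. Every other irreducible character $\chi$ takes values in $\Q(\zeta)$. By \eqref{e:twist}, $\sigma_a$ sends the projection for $\chi$ to the projection for $g\mapsto\sigma_a(\chi(\delta^{-1}g\delta))$. This character agrees with $\chi$ at $1$, $-1$ and $\ft$, so it equals $\chi$ by the table in the appendix.
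\end{proof}

\begin{lem}\label{l:eight}
Suppose that $r\le14$, that $0\in\Pi_0$, and that $e_0$ is not orthogonal to an $8$-dimensional irreducible summand $\pi$ of $V$.
\begin{enumerate}
\item[(i)] The vectors $e_0,G_2e_0,G_4e_0$ are orthonormal. Their sum $f$ is orthogonal to $\pi$, and their span is the sum of $\mathbb{C}f$ and the $\ft$-fixed plane of $\pi$.
\item[(ii)] For a suitable choice of $\zeta$, the set $\Pi_{-1}$ has a single element $W$. We have $e_W\in\pi$, and
\[
y_W+\sigma_2(y_W)+\sigma_4(y_W)=0,\qquad w(|y_W|^2)=\tfrac27 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
As $r\le14$, $\pi$ is the only $8$-dimensional irreducible summand. The matrix $G_2$ has order $3$. It acts on the $\ft$-fixed plane of $\pi$ by the two primitive cube roots of unity, and trivially on the $\ft$-fixed vectors of $\pi^\perp$. So $G_2e_0\neq e_0$. Since $G_2$ is a signed permutation matrix, the three vectors are orthonormal. Decomposing their span into eigenlines of $G_2$ gives (i).

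The space $\pi^\perp$ has dimension at most $6$ and contains $f$. So $\ft$ cannot have both eigenvalues $\zeta$ and $\zeta^{-1}$ on it, and we may assume $\Pi_{-1}=\{W\}$ with $e_W\in\pi$. By \eqref{e:gal},
\[
\sigma_a(y_W)=\langle G_a^{-1}e_0,\,s_7^{-1}e_W\rangle ,
\]
and $s_7^{-1}e_W\in\pi$. By (i), the sum of these numbers over $a=1,2,4$ is zero. The sum of their squared moduli is the squared length of the projection of $s_7^{-1}e_W$ to the $\ft$-fixed plane, which is $2/7$.
\end{proof}

\begin{lem}\label{l:traceless}
Let $x\in\Q(\zeta_7)$ be nonzero and either real or purely imaginary, with $x+\sigma_2(x)+\sigma_4(x)=0$. If $a=|x|^2$ satisfies $w(a)=2/7$ and $u(a)\le14$, then $\Nm(a)>7^{-7}$.
\end{lem}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the moduli of $x,\sigma_2(x),\sigma_4(x)$. Then $\lambda_1=\lambda_2+\lambda_3$, so $w=w(a)$ equals $2(\lambda_2^2+\lambda_2\lambda_3+\lambda_3^2)$. Hence $\lambda_2^2\ge w/6$ and $\lambda_1\lambda_2\ge w/3$. Keeping only the term of $u(a)$ with denominator $\lambda_3^2$, we get
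\[
14\ge\frac{\lambda_2^4}{\lambda_3^2}=\frac{\lambda_1^2\lambda_2^6}{\Nm(a)}\ge\frac{w^4}{324\Nm(a)}.
\]
Thus $1/\Nm(a)\le 283.5\cdot7^4<7^7$.
\end{proof}

\section{Applications to Classification}\label{s:class}

\begin{thm}\label{t:main}
Let $\CC$ be a modular category of rank $r$ and exponent $N$.
\begin{enumerate}
\item[(i)] If $N=5$, then $r\le 10$ or $r\ge 16$.
\item[(ii)] If $N=7$, then $r\le 9$ or $r\ge 15$.
\item[(iii)] If $N=14$ and $r\le 14$, then either $r=10$, or $r=12$ and $\CC\simeq\DD\boxtimes\PP$ as modular categories. Here $\DD$ is monoidally equivalent to a Galois conjugate of $SU(2)_5/\Z_2$, and $\PP$ is pointed with fusion rules $\Z_2\times\Z_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{p:five}. Part (ii) follows from Propositions \ref{p:small}, \ref{p:one} and \ref{p:notone}. Part (iii) follows from Propositions \ref{p:A} and \ref{p:B}.
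\end{proof}

\begin{cor}\label{c:main}
Let $\CC$ be a modular category of rank $12$, $13$ or $14$ with a modular representation of level $5$, $7$ or $14$. Then $\CC$ is one of the rank $12$ products $\DD\boxtimes\PP$ above.
\end{cor}

\begin{proof}
The exponent divides the level. If it were $1$ or $2$, the rank would be a power of $2$. So Theorem \ref{t:main} applies.
\end{proof}

\subsection{Exponent $5$}

We first dispose of one possible value of $a_Y$.

\begin{lem}\label{l:fifth}
If $N=5$ and $k\ge5$, then no $a_Y$ equals $1/5$.
\end{lem}

\begin{proof}
Suppose $a_Y=1/5$. The family $(|\phi_Y(X)|^2)_X$ is permuted by the Galois group, has sum $5$, and contains $|\phi_Y(0)|^2=1$. If a nonzero member lay in $\fp$, the sum of its distinct conjugates would be a positive multiple of $5$, which is too large.

Since $k_Y=2<k$, we have $d_{Y^*}\in\fp$. By Lemma \ref{l:cong}(i), $\phi_Y(Y^*)\in\fp$, and therefore $\phi_Y(Y^*)=0$. Lemma \ref{l:class} now gives $\sum_{X\in\Pi_j}|\phi_Y(X)|^2=1$ for every $j$. Take $j$ with $0\in\Pi_j$. Every other $X\in\Pi_j$ has $\phi_Y(X)=0$, hence $d_X\in\fp$. This contradicts Lemma \ref{l:cong}(iii).
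\end{proof}

\begin{prop}\label{p:five}
If $N=5$ and $r\le15$, then $r\le10$.
\end{prop}

\begin{proof}
Let $\eta=(1+\sqrt5)/2$. Since $a_Y$ is totally positive and a unit away from $5$, we have $a_Y=5^{-k_Y/2}\eta^{\pm j}$ with $j\ge0$ and $j\equiv k_Y\pmod 2$. Call $(k_Y,j)$ the type of $Y$. Objects of a given type with $j>0$ come in conjugate pairs. Put
\[
w_Y=w(a_Y)=5^{-k_Y/2}(\eta^j+\eta^{-j}),\qquad u_Y=u(a_Y)=5^{-k_Y/2}(\eta^{3j}+\eta^{-3j}).
\]
The first values are as follows.
\[
\begin{array}{c|cccccccc}
j&0&1&2&3&4&5&6&7\\ \hline
5^{\lfloor k_Y/2\rfloor}w_Y&2&1&3&2&7&5&18&13\\
5^{\lfloor k_Y/2\rfloor}u_Y&2&2&18&34&322&610&5778&10946
\end{array}
\]
By \eqref{e:wu} and the remark after it, $\sum w_Y=2$, $\sum u_Y\le30$, and each $u_Y\le15$. So for $k_Y=1,\dots,7$ the value of $j$ is at most $1,2,3,4,3,4,5$, respectively. In general $w_Y^3\le4\cdot5^{-k_Y}u_Y\le60\cdot5^{-k_Y}$. Together these facts give
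\[
w_Y\le\tfrac2{25}\ \text{ if }k_Y\ge5,\qquad w_Y\le\tfrac7{125}\ \text{ if }k_Y\ge6,\qquad w_Y\le\tfrac2{125}\ \text{ if }k_Y\ge11.
\]
Let $m=\min_Yk_Y$. All $k_Y$ are congruent to $m$ modulo $4$, by Lemma \ref{l:cong}(ii). If $m\ge5$, then $\sum w_Y\le30/25$, a contradiction.

Suppose $m=4$. If the type $(4,4)$ does not occur, then $\sum w_Y\le45/25$. If it occurs, then $\sum u_Y\le30$ allows exactly two objects of that type and at most five of type $(4,2)$. Then $\sum w_Y\le(2\cdot7+5\cdot3+8\cdot2)/25=45/25$. Both cases contradict $\sum w_Y=2$.

Suppose $m=3$. If $k=3$, every $w_Y$ is at least $1/5$, so $r\le10$. Otherwise some objects have $k_Y\ge7$, and there are at most $13$ of them. The objects with $k_Y=3$ contribute a multiple of $2/5$ to $\sum w_Y$, so the others contribute at least $2/5$. Among these others, only objects of type $(7,5)$ have $w_Y>2/125$, and $\sum u_Y\le30$ allows at most six of that type. The contribution is therefore at most $(6\cdot5+7\cdot2)/125<2/5$, a contradiction.

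Suppose $m=2$. If $k=2$, every $w_Y$ is at least $2/5$, so $r\le5$. Otherwise $k\ge6$, and Lemma \ref{l:fifth} excludes the type $(2,0)$. Exactly two objects then have type $(2,2)$, and $\sum w_Y\le6/5+13\cdot7/125<2$, a contradiction.

Finally, if $m=1$, two objects have $w_Y=1$, so $r=2$.
\end{proof}

\subsection{Exponent $7$}

In this subsection we assume that $N=7$ and $10\le r\le14$, and derive a contradiction. Put $c_j=\zeta^j+\zeta^{-j}$ and $b_j=\zeta^j-\zeta^{-j}$.

\begin{prop}\label{p:small}
We have $k\ge6$.
\end{prop}

\begin{proof}
Suppose $k\le5$. By Lemma \ref{l:cong}(ii), $k_Y=k$ for all $Y$. The inequality of arithmetic and geometric means gives $w(a_Y)\ge3\cdot7^{-k/3}$, so $r\le7^{k/3}$ by \eqref{e:wu}. Thus $k$ is $4$ or $5$. Then $\Nm(a_Y)$ is not a cube, so every $a_Y$ is irrational. Hence $r=12$, and the $a_Y$ form four triples of conjugates. The values of $w$ on the four triples add up to $1$, and the values of $u$ add up to $r_0$.

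If $k=4$, then $49a_Y\in\fp$, so $w(a_Y)\in\frac17\Z$. As $3\cdot7^{-4/3}>1/7$, each triple has $w\ge2/7$, a contradiction.

If $k=5$, then $x=7s_{Y0}$ is a purely imaginary generator of $\fp$. Write $x=x_1b_1+x_2b_2+x_4b_4$ with $x_i\in\Z$. Then $7w(a_Y)=x_1^2+x_2^2+x_4^2$. The four triples give four such positive integers with sum $7$, so each is at most $4$. The Galois group acts on $(x_1,x_2,x_4)$ by cyclic shifts and an overall sign. Neither $2b_1$ nor $b_1+b_2+b_4=\pm\sqrt{-7}$ generates $\fp$. Up to conjugation, this leaves the following possibilities.
\[
\begin{array}{c|cccc}
x&b_1&b_1+b_2&b_1-b_2&b_1+b_2-b_4\\ \hline
7w(a_Y)&1&2&2&3\\
7u(a_Y)&3&19&35&227
\end{array}
\]
The last column violates $u(a_Y)\le r_0$. So the values of $7w$ on the four triples are $1,2,2,2$, and $7r_0\in\{60,76,92,108\}$. None of these numbers is divisible by $7$.
\end{proof}

\begin{prop}\label{p:one}
If $t_0=1$, then $k\le5$.
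\end{prop}

\begin{proof}
Suppose first that $e_0$ is orthogonal to all $8$-dimensional irreducible summands. Then $G_2e_0=e_0$, and $G_{-1}e_0=\varepsilon e_0$. By \eqref{e:gal}, every $d_X$ is rational, hence of the form $\pm7^i$. So $r\equiv D^2\equiv1$ or $7\pmod{48}$, which is false.

Thus Lemma \ref{l:eight} applies. It gives a summand $\pi$ and an object $W$, with $y_W=s_{W0}$. Lemma \ref{l:sum} gives $u(a_W)\le14$, because the Galois orbit of $W$ has three elements. By Lemma \ref{l:traceless}, $k_W\le6$. So $x=7s_{W0}$ is an algebraic integer, and
\[
3x\equiv x+\sigma_2(x)+\sigma_4(x)=0\pmod\fp.
\]
Hence $k_W\le5$.

The parity of $\pi$ is $\varepsilon=(-1)^k=(-1)^{k_W}$. If $\pi=\R{8}$, then $k_W\le4$, and $v(s_{WW})=v(A_{\R{8}}/7)=-4$ in the notation of the appendix. If $\pi=\R{8}'$, then $v(s_{WW})=v(A_{\R{8}'}/7)=-5$. In both cases the algebraic integer $\phi_W(W)=s_{WW}/s_{W0}$ has valuation at most $0$. By Lemma \ref{l:cong}(i), $d_W\notin\fp$, so $k=k_W\le5$.
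\end{proof}

\begin{prop}\label{p:notone}
If $t_0\ne1$, then $k\le5$.
\end{prop}

\begin{proof}
Choose $\zeta=t_0$. Let $\alpha_\pi$ be the squared length of the $\pi$-isotypic component of $e_0$. It vanishes unless $\pi$ has parity $(-1)^k$ and $\pi(\ft)$ has the eigenvalue $\zeta$. We have
\[
\sum_\pi\alpha_\pi=1,\qquad 7s_{00}=\sum_\pi\alpha_\pi A_\pi .
\]

\emph{Suppose $k\ge7$.} A sum of one or two nonzero squares is nonzero modulo $7$. So Lemma \ref{l:cong}(iii) gives $|\Pi_1|\ge3$, and \eqref{e:rank} gives $|\Pi_{-1}|\le1$. Let $\pi_0$ be $\R{3}$ if $k$ is even and $\R{4}$ if $k$ is odd. If $\Pi_{-1}$ is empty, then $7s_{00}=A_{\pi_0}$ is integral, contrary to $k\ge7$.

So $\Pi_{-1}=\{W\}$, and $e_W$ lies in an irreducible summand $\pi$ of multiplicity one. By Lemma \ref{l:rat}, $\pi\ne\R{6}',\R{6}''$, and $\alpha=\alpha_\pi$ is rational. It is nonzero because $s_{W0}\ne0$. Thus $\pi\in\{\R{6},\R{7},\R{8},\R{8}'\}$ and
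\[
7s_{00}=(1-\alpha)A_{\pi_0}+\alpha A_\pi .
\]
Let $\xi\in\pi$ be a unit $\zeta$-eigenvector of $t$, so that $\alpha=|\xi_0|^2$. The projection of $se_W$ to the coordinates in $\Pi_1$ is a multiple of $\xi$. Hence $\phi_W(X)=\xi_X/\xi_0$ for $X\in\Pi_1$, and $1/\alpha=\sum_{X\in\Pi_1}|\phi_W(X)|^2$ is an integer. Since $v(7s_{00})<0$, this integer is divisible by $7$. So $\alpha\le1/7$.

If $k$ is even, every conjugate of $7s_{00}$ has modulus at least $\frac67\cdot2.29-\frac17\cdot3.81>1$. If $k$ is odd, then $7s_{00}=b_1(2-3\alpha-c_1)$, and
\[
\Nm(2-3\alpha-c_1)\ge\prod_{i=1}^3\bigl(\tfrac{11}7-c_i\bigr)>2 .
\]
In both cases the norm of $7s_{00}$ from $\Q(\zeta)$ to $\Q$ exceeds $1$. But this norm is $7^{6-k}$, a contradiction.

\emph{Suppose $k=6$.} By Lemma \ref{l:cong}(ii), every $7s_{Y0}$ is a real unit. The numbers $\alpha_{\R{3}},\alpha_{\R{6}},\alpha_{\R{7}},\alpha_{\R{8}}$ are rational, and at most two are nonzero since $r\le14$.

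The elements $A_{\R{3}},A_{\R{6}},A_{\R{8}}$ lie in $\fp$. The differences $A_{\R{3}}-A_{\R{6}}$, $A_{\R{3}}-A_{\R{8}}$ and $A_{\R{6}}-A_{\R{8}}$ have norms $-56$, $91$ and $-49$, hence valuations $2$, $2$ and $4$. No rational multiple of such a difference has valuation $0$. It follows that $\alpha_{\R{7}}\ne0$. Also $\alpha_{\R{7}}\ne1$, because $\Nm(A_{\R{7}})=13$.

So $e_0$ has exactly one further component, in $\R{3}$ or $\R{6}$. In particular $|\Pi_1|\ge2$, and $\R{7}$ has multiplicity one. Now
\[
A_{\R{7}}-A_{\R{3}}=-4c_3,\qquad A_{\R{7}}-A_{\R{6}}=-2(2+c_3),
\]
where $c_3$ and $2+c_3$ are units. Thus $4\alpha_{\R{7}}\in\Z$ in the first case and $2\alpha_{\R{7}}\in\Z$ in the second. The value $\alpha_{\R{7}}=1/4$ would give $7s_{00}=A_{\R{3}}-c_3$, which has norm $13$. Hence $\alpha_{\R{7}}$ is $1/2$ or $3/4$.

The projection of $se_0$ to the coordinates in $\Pi_0$ lies on the $\ft$-fixed line of $\R{7}$ and has squared length $8\alpha_{\R{7}}/49$. It is fixed by every $G_a$, so its coordinates are rational by \eqref{e:gal}. They therefore equal $\pm1/7$, and $|\Pi_0|=8\alpha_{\R{7}}$. By \eqref{e:rank}, this forces $\alpha_{\R{7}}=1/2$ and $\Pi_{-1}=\{W\}$, with $e_W\in\R{7}$. The appendix then gives
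\[
49a_W=4(1+c_2)^2\alpha_{\R{7}}=2(1+c_2)^2,
\]
which is not a unit. This is a contradiction.
\end{proof}

\subsection{Exponent $14$}

Assume that $N=14$ and $r\le14$. After twisting $\rho$ by the sign character of $\SL(2,\Z/2\Z)\cong\mathfrak{S}_3$, we may assume $t_2e_0=e_0$. Write $\Pi=\Pi^+\sqcup\Pi^-$ and $V=V^+\oplus V^-$ according to the eigenvalue of $t_2$. The set $\Pi^-$ is nonempty because $N$ is even.

Let $\Vst$ be the isotypic component of the $2$-dimensional irreducible representation of $\mathfrak{S}_3$. It is stable under $\Gamma$, and $s_2=t_2$ on its orthogonal complement. In the $2$-dimensional representation we may take
\[
t_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s_2=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}.
\]
Let $P$ be the projection of $V^+$ onto $V^+\cap\Vst$, and let $R:V^+\to V^-$ be the off-diagonal block of $s_2$. Then $R$ takes values in $\Vst$, and for $x\in V^+$,
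\begin{equation}\label{e:s2}
s_2x=x-\tfrac32Px+Rx,\qquad \|Rx\|^2=\tfrac34\|Px\|^2 .
\end{equation}
Both $P$ and $R$ are rational, since $s_2$ is. For $Y\in\Pi^-$ we have $0\ne s_{Y0}=\langle s_7Re_0,e_Y\rangle$. So $e_0$, and every $e_Y$ with $Y\in\Pi^-$, has a nonzero component in $\Vst$.

\begin{lem}\label{l:four}
If $\zeta^j$ is an eigenvalue of $t_7$ on $\Vst$, then $|\Pi_j|\ge4$.
\end{lem}

\begin{proof}
Choose a nonzero rational vector $x=Px$ supported on $\Pi_j\cap\Pi^+$. Then $Rx$ is supported on $\Pi_j\cap\Pi^-$, and $\|2Rx\|^2/\|x\|^2=3$. So both sets are nonempty. Since $3$ is not a quotient of sums of two rational squares, one of them has at least three elements.
\end{proof}

\begin{prop}\label{p:A}
If $\Gamma$ acts nontrivially on $\Vst$, then $r=12$ and $\CC\simeq\DD\boxtimes\PP$ as in Theorem \ref{t:main}.
\end{prop}

\begin{proof}
Choose $\zeta$ to be an eigenvalue of $t_7$ on $\Vst$. By Lemma \ref{l:four} and \eqref{e:rank}, $|\Pi_1|=4$, $\Pi_{-1}=\emptyset$ and $|\Pi_0|\le2$. By Lemma \ref{l:four} again, $t_7$ has no nonzero fixed vector in $\Vst$. So $\Vst$ is a multiple of $\R{3}$.

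Since $e_0$ has a nonzero component in $\Vst$, we get $\varepsilon=1$, and we may assume $0\in\Pi_1$. The only even irreducible with the eigenvalue $\zeta$ but not $\zeta^{-1}$ is $\R{3}$. So $e_0$ lies in the $\R{3}$-isotypic component, and so does $se_0$. As $se_0$ has no zero coordinate, $\Pi_0$ is empty. Thus $r=12$, and $V$ is a multiple of $\R{3}$.

Let $\Pi_1=\{X_1,\dots,X_4\}$ with $X_1=0$. Up to sign, the vectors $G_ae_{X_m}$, for $a=1,2,4$ and $1\le m\le4$, form the standard basis of $V$. In this basis $s=s'\otimes s''$, where $s'$ is the matrix of $\fs$ in $\R{3}$ and $s''$ is the restriction of $s_2$ to the coordinates in $\Pi_1$.

By the Verlinde formula and the unitarity of $s''$, the three objects with $m=1$ span a fusion subcategory $\DD$. It is modular because $s'$ is invertible. By \cite[Theorem 4.2]{Mu}, $\CC\simeq\DD\boxtimes\PP$, where $\PP$ is the centralizer of $\DD$ and has rank $4$. The factorization of $s$ gives $S_{ZX_m}=d_Zd_{X_m}$ for simple $Z\in\DD$. So the $X_m$ are the simple objects of $\PP$. Their twists are $\pm1$, and hence $\PP$ is pointed with fusion rules $\Z_2\times\Z_2$.

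The dimensions of the simple objects of $\DD$ are $\pm\sigma_a(A_{\R{3}})/A_{\R{3}}$, and these generate the cubic field $F$. A modular category of rank $3$ with this property is monoidally equivalent to a Galois conjugate of $SU(2)_5/\Z_2$ \cite[\S3.3]{BNRW2}.
\end{proof}

For the last case we write elements of $F$ as $x=x_1c_1+x_2c_2+x_3c_3$ with $x_i\in\Q$. The $c_i$ form an integral basis, and
\begin{equation}\label{e:trace}
\Tr x=-\sum_ix_i,\qquad \Tr x^2=7\sum_ix_i^2-2\Bigl(\sum_ix_i\Bigr)^2 .
\end{equation}
A sum of three integer squares is divisible by $4$ only if all three are even. Hence \emph{if $\Tr x$ and $\Tr x^2$ are integral at $2$, then so is $x$}.

\begin{prop}\label{p:B}
If $\Gamma$ acts trivially on $\Vst$, then $r=10$.
\end{prop}

\begin{proof}
Here $0\in\Pi_0$ and $\Pi^-\subset\Pi_0$, and $|\Pi_0|\ge4$ by Lemma \ref{l:four}. By \eqref{e:s2},
\begin{equation}\label{e:se0}
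se_0=y-\tfrac32Pe_0+Re_0 .
\end{equation}
So $se_0-y$ is a rational vector supported on $\Pi_0$. Since $y\in V^+$, the entry $s_{Y0}$ is rational for $Y\in\Pi^-$. Therefore $\varepsilon=1$, and all coordinates of $se_0$ and $y$ lie in $F$.

Since $7\mid N$, some $X$ lies outside $\Pi_0$, and $y_X=s_{X0}\ne0$. So $e_0$ has a nonzero component in a nontrivial even irreducible summand $\pi$ with a $\ft$-fixed vector. Thus $\pi$ is $\R{7}$ or $\R{8}$, and $r\ge10$. By \eqref{e:rank}, we may choose $\zeta$ so that $\Pi_{-1}=\{W\}$ and $|\Pi_1|\le2$. Then $e_W\in\pi$, and $e_0$ is the sum of a vector in $\pi$ and a $\Gamma$-invariant vector.

\emph{Suppose $\pi=\R{7}$.} Every $G_a$ fixes $e_0$, so $se_0$ is rational and the $d_X$ are integers. In particular $s_{W0}=1/m$ with $m\in\Z$. As $s_2e_W=e_W$, we have $\phi_W(W)=mA_{\R{7}}/7$. This is an algebraic integer, so $7\mid m$, and $a_0\le a_W\le1/49$.

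Let $\alpha$ be the squared length of the component of $e_0$ in $\pi$. By the appendix, $a_W=8\alpha/49$ and
\[
y_0=1-\alpha-\alpha/7=1-7a_W\ge6/7 .
\]
The term $Y=0$ in Lemma \ref{l:sum} gives $r_0\ge49\,(6/7)^4>14$, a contradiction.

\emph{Hence $\pi=\R{8}$}, and Lemma \ref{l:eight} applies. We evaluate the sum in Lemma \ref{l:sum} in three steps.

First consider $W$. The element $y_W=s_{W0}$ has $\Tr y_W=0$ and $\Tr y_W^2=2/7$, so it is integral at $2$. Its inverse is an algebraic integer divisible only by primes over $2$ and $7$. So $y_W$ is a unit away from $\fp$. The Galois orbit of $W$ contributes $u(a_W)$ to the sum, so $u(a_W)\le14$. By Lemma \ref{l:traceless}, $7y_W$ is an algebraic integer. Now \eqref{e:trace} shows that $7y_W$ is a conjugate of $\pm(c_1-c_2)$. Therefore
\[
v(y_W)=-4,\qquad u(a_W)=5/7 .
\]

Next consider $\Pi_1$. Since $y_0$ is real, the right side of Lemma \ref{l:class} for $Y=0$ is unchanged under $j\mapsto-j$. So $\sum_{X\in\Pi_1}a_X=a_W$. The projection of $y$ to the coordinates in $\Pi_1$ is a multiple of a unit eigenvector $\xi\in\pi$, so $a_X=|\xi_X|^2a_W$ for $X\in\Pi_1$. By Lemma \ref{l:rat}, $|\xi_X|^2$ is rational. Thus $\ell_X=s_{W0}/s_{X0}$ has a rational square and lies in the cubic field $F$, so it is rational. It is integral away from $7$ and satisfies $v(\ell_X)\ge-4$, so it is an integer. The equation $\sum_{X\in\Pi_1}\ell_X^{-2}=1$ has no integer solution with two terms. Hence $|\Pi_1|=1$, and the six objects outside $\Pi_0$ contribute $10/7$ to the sum. Also $\Gamma$ acts trivially on $\pi^\perp$, so $C=s_7^2=1$ and $r_0=r$.

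Finally consider $\Pi_0$. The invariant component of $e_0$ is $f/3$, with $f$ as in Lemma \ref{l:eight}. By that lemma, the projection of $y$ to the coordinates in $\Pi_0$ lies in the span of $e_0,G_2e_0,G_4e_0$. Its coordinates in this basis are the conjugates of $y_0$. So
\[
\Tr y_0=\langle y,f\rangle=1,\qquad \Tr y_0^2=1-2\cdot\tfrac27=\tfrac37,
\]
and $y_0$ is integral at $2$. By \eqref{e:se0}, $s_{00}=y_0-\gamma$ with $\gamma\in\Q$. The prime $2$ is inert in $F$ and divides $D^2=s_{00}^{-2}$, by the Cauchy Theorem. So $\gamma$ has $2$-adic valuation $-e$ for some $e\ge1$. Lemma \ref{l:sum} now reads
\[
r-\frac{10}7=\Tr\frac{\tau(y_0)^4}{s_{00}^2}=\gamma^{-2}\Tr\frac{\tau(y_0)^4}{(1-y_0/\gamma)^2}.
\]
Modulo $2$, the last trace is congruent to $\Tr y_0^4\equiv(\Tr y_0)^4=1$. So the $2$-adic valuation of $7r-10$ is $2e$, which is positive and even. For $r=10,\dots,14$, the number $7r-10$ equals $60,67,74,81,88$. Only $r=10$ is possible.
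\end{proof}

\appendix
\section{Irreducible Representations of $\SL(2,\Z/7\Z)$}\label{app}

Recall that $c_j=\zeta^j+\zeta^{-j}$ and $b_j=\zeta^j-\zeta^{-j}$. The eleven irreducible representations of $\Gamma$ (see \cite[\S5.2]{FH}) are those in the table below, together with the duals of $\R{3}$ and $\R{4}$. A representation is \emph{even} or \emph{odd} according as $\fs^2$ acts by $1$ or $-1$. The characters of $\R{6}'$ and $\R{6}''$ are exchanged by $\sqrt2\mapsto-\sqrt2$. All other characters take values in $\Q(\zeta)$.

Each eigenvalue $\zeta^j\ne1$ of $\pi(\ft)$ is simple. If $\xi$ is a unit $\zeta$-eigenvector, put
\[
A_\pi=7\langle\pi(\fs)\xi,\xi\rangle=\sum_{m=-3}^{3}\zeta^{-m}\chi_\pi(\fs\ft^m).
\]
The elements $\fs\ft^2$ and $\fs\ft^{-2}$ are conjugate to $\ft^{-1}$ and $-\ft$, respectively. For $m=1,3$, the element $\fs\ft^{-m}$ is conjugate to $-\fs\ft^m$. So $A_\pi$ can be read off from the preceding columns of the table. For $\pi=\R{7},\R{8},\R{8}'$, the corresponding number for the eigenvalue $\zeta^{-1}$ is $\overline{A_\pi}$.

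\[
\begin{array}{c|c|c|c|c|c}
\pi&\text{parity}&\ft\text{-spectrum (exponents)}&\chi_\pi(\fs\ft^m),\ m=0,1,3&A_\pi&\Nm(A_\pi)\\ \hline
\R{1}&\text{even}&0&&&\\
\R{3}&\text{even}&1,2,4&-1,\ 0,\ 1&-1+c_1+3c_3&49\\
\R{6}&\text{even}&1,\dots,6&2,\ 0,\ 0&2-c_2&7\\
\R{7}&\text{even}&0,1,\dots,6&-1,\ 1,\ -1&-1+c_1-c_3&13\\
\R{8}&\text{even}&0,0,1,\dots,6&0,\ -1,\ 0&c_2-c_1&7\\ \hline
\R{4}&\text{odd}&0,1,2,4&0,\ -1,\ 0&2b_1-b_2&\\
\R{6}',\R{6}''&\text{odd}&1,\dots,6&&&\\
\R{8}'&\text{odd}&0,0,1,\dots,6&0,\ 1,\ 0&-b_1-b_2&
\end{array}
\]

The element $\diag(2,4)$ acts on the $\ft$-fixed planes of $\R{8}$ and $\R{8}'$ by the two primitive cube roots of unity. It acts trivially on the $\ft$-fixed vectors of every other irreducible. On the $\ft$-fixed line of $\R{7}$, all diagonal matrices act trivially, and the diagonal entry of $\fs$ is $-1/7$.

The representations $\R{1}\oplus\R{7}$, $\R{8}$ and $\R{8}'$ are induced from characters $\psi$ of the upper triangular subgroup, of orders $1$, $3$ and $6$. In them, the entry of $\fs$ between unit eigenvectors for $\zeta^i\neq1$ and $\zeta^j\ne1$ has modulus
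\[
\frac17\Bigl|\sum_{x=1}^6\psi(x)\zeta^{ix+j/x}\Bigr| .
\]
For $\R{7}$ and $(i,j)=(1,-1)$ this is $2|1+c_2|/7$. The squares of these moduli, summed over $j\ne0$, give $41/49$ for $\R{7}$ and $5/7$ for $\R{8}$ and $\R{8}'$. So if $\xi$ is a unit eigenvector with eigenvalue other than $1$, the projection of $\pi(\fs)^{\pm1}\xi$ to the $\ft$-fixed space has squared length $8/49$ for $\R{7}$, and $2/7$ for $\R{8}$ and $\R{8}'$.

For $\zeta=e^{2\pi i/7}$ we have
\begin{align*}
(c_1,c_2,c_3)&\approx(1.246980,\,-0.445042,\,-1.801938),\\
(b_1,b_2,b_4)&\approx(1.563663\,i,\ 1.949856\,i,\ -0.867767\,i).
\end{align*}
Every conjugate of $A_{\R{3}}$ has modulus greater than $2.29$, and every conjugate of $A_{\R{6}}$, $A_{\R{7}}$ or $A_{\R{8}}$ has modulus less than $3.81$. The norms of algebraic integers and the values of $49u$ used in Section \ref{s:class} are rational integers, so they can be checked from these approximations.

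\begin{thebibliography}{99}

\bibitem{ABPP} M.~A. Alekseyev, W.~Bruns, S.~Palcoux and F.~V. Petrov, \emph{Classification of integral modular data up to rank 13}, arXiv:2302.01613.

\bibitem{Ba} P.~Bantay, \emph{The Frobenius--Schur indicator in conformal field theory}, Phys. Lett. B \textbf{394} (1997).

\bibitem{BCPT} J.~Berean-Dutcher, C.~C\'ordova, J.~Parra-Martinez and R.~Tuddenham, \emph{The Anyon Atlas}, arXiv:2610.25439.

\bibitem{BNRW1} P.~Bruillard, S.-H. Ng, E.~C. Rowell and Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem{BNRW2} P.~Bruillard, S.-H. Ng, E.~C. Rowell and Z.~Wang, \emph{On classification of modular categories by rank}, Int. Math. Res. Not. (2016), arXiv:1507.05139.

\bibitem{CG} A.~Coste and T.~Gannon, \emph{Congruence subgroups and rational conformal field theory}, arXiv:math/9909080.

\bibitem{DLN} C.~Dong, X.~Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), arXiv:1201.6644.

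\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{Mu} M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. \textbf{87} (2003).

\bibitem{NRWW} S.-H. Ng, E.~C. Rowell, Z.~Wang and X.-G. Wen, \emph{Reconstruction of modular data from $\mathrm{SL}_2(\mathbb{Z})$ representations}, Comm. Math. Phys. \textbf{402} (2023).

\bibitem{NRW} S.-H. Ng, E.~C. Rowell and X.-G. Wen, \emph{Classification of modular data up to rank 12}, arXiv:2308.09670.

\bibitem{NS1} S.-H. Ng and P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. \textbf{211} (2007).

\bibitem{NS2} S.-H. Ng and P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010).

\bibitem{RSW} E.~Rowell, R.~Stong and Z.~Wang, \emph{On classification of modular tensor categories}, Comm. Math. Phys. \textbf{292} (2009).

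\bibitem{WW} Z.~Wan and Y.~Wang, \emph{Classification of spherical fusion categories of Frobenius--Schur exponent 2}, Algebra Colloq. \textbf{28} (2021).

\end{thebibliography}

\end{document}
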